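\documentclass[reqno]{amsart}

\usepackage{mathtools,amssymb,mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\ot}{\otimes}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\MM}{\mathsf{M}_{\circlearrowleft}}
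\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gl}{\mathbin{{}_s\circ_t}}
\newcommand{\un}{\mathbin{{}_s\sqcup_t}}

\begin{document}

\title[Chain level gravity algebras in string topology]{Chain level gravity algebras in $S^1$-equivariant string topology and their homotopy invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Wang lifted the gravity algebra on the negative $S^1$-equivariant homology of the free loop space of a closed oriented manifold to an algebra over Ward's operad. We lift the original Chas--Sullivan gravity algebra, on ordinary equivariant homology, to the same operad, and we prove Wang's conjecture that weakly cyclic cochains compute the cyclic cohomology of the de Rham algebra. Thus Wang's whole comparison square lifts to a strictly commutative square on chain level. The conjecture fails for general dg algebras. We determine when it holds arity by arity, and we construct a larger algebra that always has the right homology. As an application, the chain level gravity and BV algebras of a closed oriented manifold are oriented homotopy invariants, whatever the fundamental group.
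\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented smooth manifold of dimension $d$, with smooth free loop space $\cL M$. Chas and Sullivan \cite{CS,CS2} found a Batalin--Vilkovisky (BV) algebra on the shifted homology of $\cL M$, and a gravity algebra on its shifted $S^1$-equivariant homology. Wang \cite[Theorem 7.6]{Wang} placed the latter in a commutative square of gravity algebras
\begin{equation}\label{eqn:square}
\begin{tikzcd}
H^{S^1}_{*+d-1}(\cL M)\arrow[r,"1"]\arrow[d,"2"] & \HC^{-*+1}_{[u^{-1}]}(\Omega(M),\Omega(M)^\vee[-d])\arrow[d,"3"]\\
G^{S^1}_{*+d}(\cL M)\arrow[r,"4"] & \HC^{-*}_{\lambda}(\Omega(M),\Omega(M)^\vee[-d]).
\end{tikzcd}
\end{equation}
Here $G^{S^1}_*$ is negative equivariant homology, the right column consists of the negative cyclic and the cyclic cohomology of the de Rham algebra, and arrows 1 and 4 are iterated integrals.

Using Irie's cyclic operad $\cO_M$ of de Rham chains \cite{Irie} and Ward's chain model $\MM$ of the gravity operad \cite{Ward}, Wang lifted the lower left corner to chain level. The upper row stayed on homology. The chain level version of arrow 4 takes values in a complex whose homology was only conjectured to be the lower right corner \cite[Conjecture 7.9]{Wang}. In this paper we lift all of \eqref{eqn:square}, and we show that the resulting algebras depend only on the oriented homotopy type of $M$.

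\subsubsection*{Three gravity algebras of a cyclic operad}
We call a nonsymmetric cyclic dg operad \emph{multiplicative} if it has a cyclically invariant multiplication with a unit. For such an operad $\cO$, Ward's operad acts on Connes' complex $\cO^{\cyc}$, which computes negative cyclic homology. Our first result supplies the other two cyclic homology theories.

\begin{thm}[See Theorem \ref{thm:three}]\label{thm:main1}
To a multiplicative cyclic operad $\cO$ one can associate, functorially, morphisms of $\MM$-algebras
\[\cO^+\to\cO^-=\cO^{\cyc}\to\cO^\infty.\]
On homology they are the tautological maps from shifted positive to negative to periodic cyclic homology. The gravity brackets on the first two are those induced by the BV algebra of $\cO$, and they vanish on the third.
\end{thm}

It is known that homotopy orbits of a framed $E_2$-algebra carry an action of some model of the gravity operad; see Westerland \cite{Westerland} and the introduction of Brav--Rozenblyum \cite{BR}. Theorem \ref{thm:main1} gives an action of Ward's operad, by the same cyclic brace formulas as on $\cO^{\cyc}$, together with a strict morphism to $\cO^{\cyc}$. The construction imitates the description of Tate cohomology by representation spheres \cite{GM}.

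\subsubsection*{Deligne's conjecture and weakly cyclic cochains}
Let $A$ be a dg algebra with a symmetric cyclic bilinear form of degree $m$, compatible with the differential. The form gives maps $\theta:A\to A^\vee[m]$ and $\Theta:\CH(A,A)\to\CH(A,A^\vee[m])$. Wang \cite[Corollary 6.8]{Wang} showed that $\MM$ acts on the complex of \emph{weakly cyclic cochains}
\[W_A:=\Theta^{-1}(\CH_{\cyc}(A,A^\vee[m])).\]
This action lifts the gravity algebra on cyclic cohomology under two hypotheses: that $\theta$ is a quasi-isomorphism, and that $W_A\to\CH_{\cyc}(A,A^\vee[m])$ is one. Our second result deals with the second hypothesis.

\begin{thm}[See Corollary \ref{cor:unconditional}, Theorem \ref{thm:hodge}, Example \ref{exmp:counter}]\label{thm:main2}
Suppose that $\theta$ is a quasi-isomorphism.
\begin{enumerate}
\item $W_A$ is a subalgebra of an explicit $\MM$-algebra $\cE_A^-$ which lifts the gravity algebra on the cyclic cohomology of $A$. No further hypothesis is needed.
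\item The map $W_A\to\CH_{\cyc}(A,A^\vee[m])$ is a quasi-isomorphism in every arity if and only if $A$ is of Hodge type. In that case it is a quasi-isomorphism of total complexes. In particular, \cite[Conjecture 7.9]{Wang} is true.
\item There is a six-dimensional commutative model $A$ of $S^4$ for which the map of total complexes is not a quasi-isomorphism.
\end{enumerate}
\end{thm}

Hodge type is recalled in Definition \ref{defn:hodge}. Part (1) comes from a strict cyclic operad $\cE_A$ that is quasi-isomorphic to the endomorphism operad of $A$. The principle that a cyclic operad is determined by an operad and a pointed right module appears in Willwacher \cite{Willwacher} and in \cite[Section 4.3]{Steinebrunner}. We need a strict formula that is compatible with iterated integrals, and we obtain it as a square-zero extension.

\subsubsection*{Chain level structures in string topology}
Together, these results lift the square. Below, $\cS_{\Omega(M)}\subset\cE_{\Omega(M)}$ is the cyclic operad of multilinear operators on $\Omega(M)$ that have an adjoint in each variable.

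\begin{thm}[See Theorem \ref{thm:square}]\label{thm:main3}
For every closed oriented smooth manifold $M$, iterated integrals give a strictly commutative diagram of $\MM$-algebras
\begin{equation}\label{eqn:chain square}
\begin{tikzcd}[row sep=small]
\cO_M^+\arrow[r]\arrow[d] & \cS^+_{\Omega(M)}\arrow[d]\\
\cO_M^-\arrow[r]\arrow[d] & \cS^-_{\Omega(M)}\arrow[d]\\
\cO_M^\infty\arrow[r] & \cS^\infty_{\Omega(M)}.
\end{tikzcd}
\end{equation}
Its middle row is Wang's morphism $\cO_M^{\cyc}\to W_{\Omega(M)}$. The homology of its upper square is the square \eqref{eqn:square} of gravity algebras, and its bottom row computes the periodic theories. In particular $\cO^+_M$ lifts the Chas--Sullivan gravity algebra.
\end{thm}

The horizontal arrows need not be quasi-isomorphisms. For instance, a lens space and the sphere covering it have quasi-isomorphic de Rham algebras. We repair this by working with forms on the universal cover, and obtain the following.

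\begin{thm}[See Theorems \ref{thm:twisted}, \ref{thm:invariance} and Corollary \ref{cor:PD}]\label{thm:main4}
Let $M$ be connected.
\begin{enumerate}
\item Iterated integrals on the universal cover $\tilde M$ give a weak equivalence from $\cO_M$ to a multiplicative cyclic operad built from $\Omega(\tilde M)$, the action of $\pi_1(M)$, and the fundamental class.
\item Up to zig-zags of quasi-isomorphisms, the diagram $\cO_M^+\to\cO_M^-\to\cO_M^\infty$ and Irie's chain level BV algebra depend only on the oriented homotopy type of $M$.
\item If $M$ is simply connected, they are computed by the endomorphism operad of any Poincar\'e duality model of $M$.
\end{enumerate}
\end{thm}

On homology, homotopy invariance of the loop product and string bracket is due to Cohen--Klein--Sullivan \cite{CKS}, and the BV algebra of a simply connected manifold was computed by F\'elix--Thomas \cite{FT}. Brav--Rozenblyum \cite{BR} construct a framed $E_2$-algebra on chains of $\cL M$ from local systems, by a method which is homotopy invariant from the start. Theorem \ref{thm:main4} concerns the geometric structures of Irie and Wang, and we make no comparison with \cite{BR}. Correcting iterated integrals by the fundamental groupoid is an idea of Irie, developed by Wang \cite{Thesis} and Rivera--Wang \cite{RW}.

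\subsection*{Outline}
Section \ref{section:prelim} fixes notation and states the results we use on cyclic operads. Section \ref{section:three} proves Theorem \ref{thm:main1}. Section \ref{section:paired} constructs the operads $\cS$ and $\cE$, and Section \ref{section:weak} completes the proof of Theorem \ref{thm:main2}. Theorems \ref{thm:main3} and \ref{thm:main4} are proved in Sections \ref{section:string} and \ref{section:invariance}.

\subsection*{Conventions}
We work over $\R$, with homological grading $C_*=C^{-*}$ and the Koszul sign rule. Internal differentials are written $\partial$. Algebras are unital. Apart from $\MM$ and the framed little disks, operads are nonsymmetric. Numbered references to \cite{Wang} follow the arXiv version.

\section{Preliminaries on cyclic homology and cyclic operads}\label{section:prelim}

A \emph{leg set} is a nonempty finite cyclically ordered set. Its elements are \emph{legs}, and the arcs between consecutive legs are \emph{gaps}. We write $s^-$ and $s^+$ for the gaps before and after a leg $s$. In the standard leg set $[k]=\{0,\dots,k\}$, gap $j$ follows leg $j$.

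An \emph{expansion} $S\to S'$ presents the leg set $S'$ as the result of replacing each leg of $S$ by a linearly ordered set, possibly empty. It sends gaps of $S$ to gaps of $S'$. Leg sets and expansions form Connes' cyclic category, so a cocyclic complex is a functor $S\mapsto C(S)$ on this category, with $C(k)=C([k])$. The coface $\delta_i:C(k-1)\to C(k)$ doubles leg $i$ for $0<i<k$, and doubles leg $0$ for $i=0,k$. The codegeneracy $\sigma_i$ deletes leg $i+1$, and $\tau$ is the rotation.

The total complex of a cosimplicial complex, or of a double complex, is
\[|C|_*:=\prod_{k\geq0}C(k)_{*+k},\qquad b=\partial+\delta.\]
We call $k$ the \emph{arity}. A morphism is a \emph{weak equivalence} if it induces a quasi-isomorphism of total complexes.

\begin{lem}\label{lem:product}
If $H_{j+k}(C(k),\partial)=0$ for all $k$, then $H_j|C|=0$. Consequently, a morphism which is a quasi-isomorphism in every arity is a weak equivalence.
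\end{lem}
\begin{proof}
The first nonzero component $c_k$ of a $j$-cycle is a $\partial$-cycle, so $c_k=\partial a_k$. Subtract $ba_k$ and repeat. The elements $a_k$ assemble to a primitive in the product. For the second statement, apply the first to the mapping cone.
\end{proof}

If $C$ is cocyclic, then $|C|$ is a mixed complex with Connes' operator $B$. Put $\lambda=(-1)^k\tau$ on $C(k)$ and $C^{\cyc}:=\Ker(1-\lambda)\subset|C|$. With $v$ of degree $-2$ and differential $b+vB$, set
\[H^+_*(C):=H_{*-1}(|C|[v^{-1}]),\quad H^-_*(C):=H_*(|C|[[v]]),\quad H^\infty_*(C):=H_*(|C|[[v,v^{-1}]).\]
Note the shift in $H^+$. We use the following standard facts; see \cite[Section 2]{Wang}.
\begin{itemize}
\item The three theories are defined for all mixed complexes. They are invariant under quasi-isomorphisms, and take short exact sequences to long ones. The theory $H^+$ commutes with filtered colimits of mixed complexes.
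\item We have $H^\infty=H^-[v^{-1}]$, and there is a natural exact sequence
\begin{equation}\label{eqn:taut}
\cdots\to H^+_*(C)\xrightarrow{B_0}H^-_*(C)\to H^\infty_*(C)\to H^+_{*-1}(C)\to\cdots.
\end{equation}
\item Inclusion induces $H_*(C^{\cyc})\cong H^-_*(C)$. The kernel of the map $H^-_*(C)\to H_*|C|$ is $vH^-(C)$.
\item The complex $(|C|,b')$ is acyclic, where $b'$ is $b$ with the last coface omitted.
\end{itemize}

For $s\in S$ and $t\in T$, let $S\un T$ be obtained from $S$ by replacing $s$ with $T\setminus\{t\}$. A cyclic operad is a family of complexes $\cO(S)$, functorial for isomorphisms, with gluing maps
\[\gl:\cO(S)\ot\cO(T)\to\cO(S\un T),\]
defined when $S\un T\neq\emptyset$. They are equivariant, associative and unital, and $x\gl y=(-1)^{|x||y|}y\mathbin{{}_t\circ_s}x$. Declaring leg $0$ to be the output gives the usual description \cite[Definition 5.4]{Wang}.

A \emph{multiplicative} structure is a morphism from the cyclic operad which is $\R$ on every leg set. It gives elements $\mu_S\in\cO(S)$, determined by the multiplication $\mu=\mu_{[2]}$ and its unit $\varepsilon=\mu_{[0]}$. Gluing the $\mu_T$ makes $\cO$ a cocyclic complex.

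\begin{prop}[{\cite[Theorems B and C]{Ward}, \cite[Theorem 2.10]{Irie}, \cite[Proposition 5.6]{Wang}}]\label{prop:known}
The following structures are natural in a multiplicative cyclic operad $\cO$.
\begin{enumerate}
\item The cup product makes $|\cO|$ a dg algebra with unit $\varepsilon$. Together with $B$ it makes $H_*|\cO|$ a BV algebra. This lifts to an action of a chain model of the framed little disks on the normalized subcomplex of $|\cO|$.
\item $H^+(\cO)$ and $H^-(\cO)$ are gravity algebras with brackets
\begin{equation}\label{eqn:brackets}
\{x_1,\dots,x_r\}=\beta(\alpha x_1\cdots\alpha x_r),
\end{equation}
where $\alpha:H^\pm_*(\cO)\to H_*|\cO|$ and $\beta:H_*|\cO|\to H^\pm_{*+1}(\cO)$ are the maps of the Gysin--Connes sequences. The map $B_0$ preserves the brackets.
\item $\cO^{\cyc}$ is an $\MM$-algebra lifting the gravity algebra $H^-(\cO)$. Each operation is the restriction of an operation on $|\cO|$, given by a universal sum of partial compositions of its arguments with copies of $\mu$.
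\end{enumerate}
\end{prop}

\section{A cocyclic algebra and three gravity algebras}\label{section:three}

The main result of this section is the following.

\begin{thm}\label{thm:three}
There are $\MM$-algebras and morphisms $\cO^+\to\cO^-=\cO^{\cyc}\to\cO^\infty$, functorial in the multiplicative cyclic operad $\cO$, and natural isomorphisms
\[H_*(\cO^\star)\cong H^\star_*(\cO)\qquad(\star=+,-,\infty)\]
under which the two morphisms induce the maps in \eqref{eqn:taut}. The induced brackets are \eqref{eqn:brackets} for $\star=\pm$, and zero for $\star=\infty$. In particular, the three functors take weak equivalences to quasi-isomorphisms.
\end{thm}

We shall apply Ward's construction to $\cO$ with coefficients in a cocyclic algebra.

\begin{lem}\label{lem:coefficients}
Let $J$ be a cocyclic object in commutative dg algebras. Then $(\cO\ot J)(S):=\cO(S)\ot J(S)$ is a multiplicative cyclic operad, naturally in $\cO$ and $J$. Its cocyclic structure is the diagonal one.
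\end{lem}
\begin{proof}
There are expansions $f_S:S\to S\un T$ and $f_T:T\to S\un T$. For $a\in J(S)$ and $a'\in J(T)$, put $a\gl a':=f_S(a)f_T(a')$. Gluing elements $a_w$ at the vertices $w$ of a planar tree, in any order, gives $\prod_wf_w(a_w)$. Here $f_w$ replaces a leg at $w$ by the legs of the tree that are reached through it. So $J$ is a cyclic operad. It is multiplicative with $\mu_S=1$, and gluing $\mu_T$ is the given operator $f_S$. Now take the aritywise tensor product with $\cO$.
\end{proof}

Let $R(S)$ be the free graded commutative algebra with a generator $\xi_g$ of degree $1$ for each gap $g$, and a generator $y_s$ of degree $2$ for each leg $s$. Its differential is
\[\partial\xi_g=1,\qquad\partial y_s=\xi_{s^+}-\xi_{s^-}.\]
An expansion $f$ sends $\xi_g$ to $\xi_{f(g)}$, and $y_s$ to the sum of the $y_{s'}$ over the legs $s'$ that replace $s$. This makes $R$ a cocyclic commutative dg algebra. The cycle $y:=\sum_sy_s$ is preserved by all expansions. Let $R_n\subset R$ be spanned by the monomials of length at most $n$.

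On $[k]$ we may use the generators $\xi_0,y$ and $y_i,\partial y_i$ $(1\leq i\leq k)$. The pairs $y_i,\partial y_i$ can be contracted by a homotopy preserving length. Hence
\begin{equation}\label{eqn:homology R}
H_*(R_n(k))=\R y^n,\qquad H_*(R_n(k)/R_{n-1}(k))=\R\xi_0y^{n-1}\oplus\R y^n\quad(n\geq1).
\end{equation}

\begin{lem}\label{lem:periodic zero}
For every cocyclic complex $C$ and $n\geq1$, we have $H^\infty(C\ot R_n/R_{n-1})=0$.
\end{lem}
\begin{proof}
By \eqref{eqn:homology R}, multiplication by $y^{n-1}$ is a cocyclic quasi-isomorphism from a shift of $R_1/R_0$ to $R_n/R_{n-1}$. So we may take $n=1$. Up to shifts, $R_1/R_0$ is an extension of the cocyclic vector space $L_1$ spanned by the legs by the cocyclic vector space $L_0$ spanned by the gaps. It suffices to treat $C\ot L_0$ and $C\ot L_1$.

Let $p_0:|C\ot L_0|\to|C|$ take the coefficient of gap $k$ in arity $k$. Let $p_1:|C\ot L_1|\to|C|$ take the coefficient of leg $0$. Rotations permute both gaps and legs freely and transitively, so both maps are bijective on cyclic invariants.

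The last coface misses the last gap. Each other coface sends the last gap, and no other, to the last gap. Thus $p_0b=b'p_0$, and $(C\ot L_0)^{\cyc}\cong(|C|,b')$ is acyclic. So $H^-(C\ot L_0)=0$.

The coefficient of leg $0$ is a cosimplicial map $L_1\to\R$, so $p_1b=bp_1$. Hence $(C\ot L_1)^{\cyc}\subset|C\ot L_1|$ is a split inclusion of complexes, and $vH^-(C\ot L_1)=0$. In both cases, inverting $v$ gives zero.
\end{proof}

\begin{lem}\label{lem:null}
The inclusion $|\cO\ot R_n|\to|\cO\ot R_{n+1}|$ is zero on homology.
\end{lem}
\begin{proof}
By \eqref{eqn:homology R}, $R_1$ is weakly equivalent to the constant cosimplicial object $\R y$. So $H_0|R_1|=0$, and the cycle $1\in R_1(0)$ equals $b\zeta$ for some $\zeta\in|R_1|$. Map $R$ to $\cO\ot R$ by $a\mapsto\mu_S\ot a$. Then $b\zeta$ becomes the unit of the dg algebra $|\cO\ot R|$. A cycle $x\in|\cO\ot R_n|$ is therefore the boundary of the cup product $\zeta\cdot x\in|\cO\ot R_{n+1}|$.
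\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $\Omega_1=\R[t,dt]$ be the polynomial forms on the interval. Let $\Omega'\subset\Omega_1$ consist of the forms that restrict to zero at both ends, so that $\R\,dt\to\Omega'$ is a quasi-isomorphism. Put
\[J_n:=\{a\in R_n\ot\Omega_1\mid a|_{t=0}=0,\ a|_{t=1}\in\R\}.\]
Then $R_nR_{n'}\subset R_{n+n'}$ and $J_nJ_{n'}\subset J_{n+n'}$. Define
\[\cO^+:=\bigcup_n(\cO\ot J_n)^{\cyc}\subset(\cO\ot R\ot\Omega_1)^{\cyc},\qquad
\cO^\infty:=\bigcup_n(\cO\ot R_n)^{\cyc}\subset(\cO\ot R)^{\cyc}.\]
The unions are taken after forming the product total complexes. By Lemma \ref{lem:coefficients} and Proposition \ref{prop:known}(3), both are $\MM$-subalgebras. Evaluation at $t=1$ gives $\epsilon:J_n\to\R$ and a morphism $\cO^+\to\cO^-$. The unit of $R$ gives $\cO^-\to\cO^\infty$.

\emph{The homology of $\cO^+$.} The complex $J_0$ is acyclic, and $J_n/J_{n-1}\cong(R_n/R_{n-1})\ot\Omega'$. By Lemma \ref{lem:periodic zero} and induction, $H^\infty(\cO\ot J_n)=0$. So $B_0$ is an isomorphism for $\cO\ot J_n$. Next, $\epsilon$ is surjective with kernel $R_n\ot\Omega'$. By Lemma \ref{lem:null}, the map $\bigcup_n|\cO\ot J_n|\to|\cO|$ is a quasi-isomorphism of mixed complexes. We obtain
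\begin{equation}\label{eqn:plus}
H_*(\cO^+)=\varinjlim H^-_*(\cO\ot J_n)\xleftarrow[\cong]{B_0}\varinjlim H^+_*(\cO\ot J_n)\xrightarrow[\cong]{\epsilon}H^+_*(\cO).
\end{equation}
Since $B_0$ commutes with $\epsilon$, the morphism $\cO^+\to\cO^-$ induces $B_0$.

\emph{The homology of $\cO^\infty$.} Lemma \ref{lem:null} gives $\varinjlim H^+(\cO\ot R_n)=0$. With \eqref{eqn:taut} and Lemma \ref{lem:periodic zero}, this yields
\[H_*(\cO^\infty)=\varinjlim H^-_*(\cO\ot R_n)\xrightarrow{\cong}\varinjlim H^\infty_*(\cO\ot R_n)\xleftarrow{\cong}H^\infty_*(\cO).\]
By naturality, $\cO^-\to\cO^\infty$ induces the map in \eqref{eqn:taut}.

\emph{The brackets.} Let $z$ be a variable of degree $0$, and consider the unital cocyclic algebra $\hat J:=\R\oplus\bigoplus_{n\geq1}J_nz^n$. The mixed complex $|\cO\ot J_n|$ is the direct summand of $|\cO\ot\hat J|$ of weight $n$ in $z$. Cup products and $\MM$-operations add weights. Setting $z=1$ recovers the operations of $\cO^+$.

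Any $r$ classes in $H_*(\cO^+)$ can be written $B_0a_1,\dots,B_0a_r$ with $a_i\in H^+(\cO\ot J_n)$ for one $n\geq1$. Apply Proposition \ref{prop:known}(2),(3) to $\cO\ot\hat J$. It shows that their $\MM$-bracket is $B_0\{a_1,\dots,a_r\}$, where $\{a_1,\dots,a_r\}\in H^+(\cO\ot J_{rn})$ is given by \eqref{eqn:brackets}. Setting $t=z=1$ is a morphism of multiplicative cyclic operads $\cO\ot\hat J\to\cO$. Hence
\[\epsilon\{a_1,\dots,a_r\}=\{\epsilon a_1,\dots,\epsilon a_r\},\]
and \eqref{eqn:plus} preserves brackets.

For $\cO^\infty$, use $\bigoplus_{n\geq0}R_nz^n$ in the same way. After increasing $n$, Lemma \ref{lem:null} gives $\alpha x=0$ for any given class $x\in H^-(\cO\ot R_n)$. So the brackets \eqref{eqn:brackets} vanish.
\end{proof}

\section{Cyclic operads from operads with a pairing}\label{section:paired}

Let $\cP$ be a dg operad with a multiplication and a unit, not assumed cyclic. For $r\in S$, write $\cP(S,r)$ for the operations with output $r$ and inputs $S\setminus\{r\}$. Write $\mu_{S,r}\in\cP(S,r)$ for the iterated product.

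\begin{defn}
A \emph{cyclic $\cP$-module} is a family of complexes $\cF(S)$, functorial for isomorphisms of leg sets, with equivariant chain maps
\[\circ_s:\cF(S)\ot\cP(T,t)\to\cF(S\un T)\qquad(S\un T\neq\emptyset)\]
satisfying the unit and associativity axioms of a right module. Inserting iterated products makes $\cF$ a cocyclic complex.

A \emph{pairing} is a homogeneous element $\omega\in\cF(1)$ such that $\omega$ and $\omega\circ_1\mu$ are $\tau$-invariant. It defines maps
\[\theta_r:\cP(S,r)\to\cF(S),\qquad x\mapsto\omega\circ_1x,\]
where the free leg of $\omega$ is named $r$. We write $\theta=\theta_0$. If $\omega$ is a cycle of degree $0$, we call $(\cP,\cF,\omega)$ a \emph{paired operad}. It is \emph{nondegenerate} if all the $\theta_r$ are quasi-isomorphisms. A morphism of paired operads consists of compatible maps on $\cP$ and $\cF$ preserving $\mu$, $\varepsilon$ and $\omega$.
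\end{defn}

\begin{exmp}\label{exmp:algebra}
Let $A$ be a dg algebra with a graded symmetric chain map $\langle\,,\rangle:A\ot A\to\R[m]$ such that $\langle aa',a''\rangle=\langle a,a'a''\rangle$. Take $\cP=\End_A$, $\cF_A(S)=\Hom(A^{\ot S},\R[m])$ and $\omega=\langle\,,\rangle$. Then $|\cP|=\CH(A,A)$, $|\cF_A|=\CH(A,A^\vee[m])$, and $\theta$ induces $\Theta$. This paired operad is nondegenerate exactly when $A\to A^\vee[m]$ is a quasi-isomorphism.
\end{exmp}

We start from the cofree cyclic operad on $\cP$ (compare \cite{DH}):
\[\cR(S):=\prod_{r\in S}\cP(S,r),\qquad
(x\gl y)_r:=\begin{cases}x_r\circ_sy_t&(r\in S\setminus\{s\}),\\(-1)^{|x||y|}y_r\circ_tx_s&(r\in T\setminus\{t\}).\end{cases}\]
The $r$-component of a gluing along a tree is found by directing all edges towards $r$ and composing in $\cP$. This proves associativity. The elements $\mu_S=(\mu_{S,r})_r$ make $\cR$ multiplicative.

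For $\eta=(\eta_r)_{r\in S}\in\cF(S)^S$ and $y\in\cR(T)$, define
\[(\eta\gl y)_r:=\begin{cases}\eta_r\circ_sy_t&(r\in S\setminus\{s\}),\\\eta_s\circ_sy_t&(r\in T\setminus\{t\}).\end{cases}\]
Along a tree, one directs all edges towards the vertex carrying $\eta$, and uses the component of $\eta$ at the leg through which $r$ is reached. So this action of $\cR$ is associative too. It preserves constant tuples, and descends to
\[\cN(S):=\cF(S)^S/\{\text{constant tuples}\}.\]
Given a pairing $\omega$, put $\hat Dx:=(\theta_rx_r)_{r\in S}$ for $x\in\cR(S)$. Let $D=D_\omega:\cR\to\cN$ be the induced map.

\begin{lem}\label{lem:derivation}
The map $D$ is a derivation:
\[D(x\gl y)=Dx\gl y+(-1)^{|x||y|}Dy\mathbin{{}_t\circ_s}x.\]
Moreover $D\mu_S=0$ for all $S$, and $\hat D$ commutes with expansions.
\end{lem}
\begin{proof}
Let $c$ be the result of inserting $x_s$ and $y_t$ in the two legs of $\omega$. Since $\omega$ is symmetric,
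\[c=\theta_s(x_s)\circ_sy_t=(-1)^{|x||y|}\theta_t(y_t)\circ_tx_s.\]
We claim that
\begin{equation}\label{eqn:derivation}
\hat Dx\gl y+(-1)^{|x||y|}\hat Dy\mathbin{{}_t\circ_s}x=\hat D(x\gl y)+(c,\dots,c).
\end{equation}
At a leg $r\in S\setminus\{s\}$, the first term on the left is $\theta_r(x_r)\circ_sy_t=\theta_r(x_r\circ_sy_t)$, and the second is $c$. At a leg of $T\setminus\{t\}$ the two terms exchange roles. This proves \eqref{eqn:derivation}, so $D$ is a derivation.

By the definition of a pairing, $D$ kills $\mu_{[1]}$ and $\mu_{[2]}$. It kills $\mu_{[0]}$ because $\cN(0)=0$. Hence it kills all $\mu_S$. Finally, take $y=\mu_T$ in \eqref{eqn:derivation}. The tuple $\hat Dy$ is constant, so the second term on the left is $(c,\dots,c)$. Thus $\hat Dx\gl\mu_T=\hat D(x\gl\mu_T)$.
\end{proof}

Let $(\cP,\cF,\omega)$ be a paired operad, and let $\varsigma$ be a symbol of degree $-1$. Define
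\[\cE:=\cR\oplus\varsigma\cN,\qquad\partial(x+\varsigma\eta):=\partial x+\varsigma(Dx-\partial\eta).\]
The gluing is that of a square-zero extension: $\varsigma\eta\gl y=\varsigma(\eta\gl y)$, and two elements of $\varsigma\cN$ glue to zero. The map $D$ is a chain map, so Lemma \ref{lem:derivation} shows that $\cE$ is a multiplicative cyclic dg operad. It contains the multiplicative cyclic suboperad
\[\cS:=\Ker D\subset\cR.\]
Both are functorial in the paired operad. The projection $p:\cE\to\cP$, $x+\varsigma\eta\mapsto x_0$, is a morphism of operads preserving $\mu$ and $\varepsilon$. By Lemma \ref{lem:derivation}, $\theta p:\cS\to\cF$ is cocyclic.

\begin{prop}\label{prop:E}
Let $(\cP,\cF,\omega)$ be a paired operad.
\begin{enumerate}
\item The map $p$ identifies $\cS^{\cyc}$ with $\theta^{-1}(\cF^{\cyc})\subset|\cP|$. It carries the action of $\MM$ to the action given by Ward's formulas in $\cP$.
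\item Suppose the paired operad is nondegenerate. Then $p:\cE\to\cP$ is an aritywise quasi-isomorphism. There is a natural zig-zag $\cE\leftarrow\cE'\to\cF$ of aritywise quasi-isomorphisms of cocyclic complexes, which induces $\theta p$ on the homology of total complexes. The inclusion $\cS\to\cE$ and the map $\theta p:\cS\to\cF$ have a common cocyclic lift to $\cE'$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Rotations permute the factors of $\cR(k)$ freely and transitively, so $p:\cR^{\cyc}\to|\cP|$ is bijective. If $x\in\cR(k)$ and $\lambda x=x$, the components of $\hat Dx$ are the elements $\lambda^j\theta(x_0)$, $0\leq j\leq k$. They agree exactly when $\theta(x_0)$ is $\lambda$-invariant. The statement on operations holds because $p$ preserves compositions and $\mu$.

(2) Identify $\cN(k)$ with $\cF(k)^k$ by $\eta\mapsto(\eta_r-\eta_0)_{r\neq0}$. The kernel of the surjection $p$ is then the sum of the mapping fibers of $\theta_1,\dots,\theta_k$, so it is acyclic. Put
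\begin{gather*}
\cE'(S):=\cF(S)\oplus\cR(S)\oplus\varsigma\cF(S)^S,\\
\partial(\phi,x,\varsigma\eta):=\big(\partial\phi,\partial x,\varsigma(\theta_rx_r-\phi-\partial\eta_r)_r\big).
\end{gather*}
This is a cocyclic complex by Lemma \ref{lem:derivation}. The projection to $\cE$ has as kernel the mapping fiber of an isomorphism. The projection to $\cF$ has as kernel the sum of the mapping fibers of all the $\theta_r$. So both are aritywise quasi-isomorphisms. The cosimplicial map $(\phi,x,\varsigma\eta)\mapsto\eta_0$ is a homotopy between $\theta x_0$ and $\phi$. The required lift is $x\mapsto(\theta x_0,x,0)$.
\end{proof}

Write $\cS_A\subset\cE_A$ for the operads obtained from Example \ref{exmp:algebra}. When $\theta$ is a quasi-isomorphism, the BV algebra on Hochschild cohomology is defined by the cup product of $\CH(A,A)$ and Connes' operator of $\CH(A,A^\vee[m])$; see \cite[Theorem 18]{Menichi}.

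\begin{cor}\label{cor:unconditional}
Suppose that $\theta:A\to A^\vee[m]$ is a quasi-isomorphism. Then $\cE_A^+\to\cE_A^-\to\cE_A^\infty$ computes the three cyclic theories of $\CH(A,A^\vee[m])$, and lifts the gravity algebras induced by the BV algebra on Hochschild cohomology. The algebra $\cE_A^-$ contains Wang's algebra $W_A\cong\cS_A^-$, and the inclusion induces $\Theta$ on homology.
\end{cor}
\begin{proof}
By Proposition \ref{prop:E}(2), $H_*|\cE_A|$ is the stated BV algebra. Apply Theorem \ref{thm:three} and Proposition \ref{prop:E}.
\end{proof}

As a complex, $\cE_A^-$ is the mapping fiber of $\CH(A,A)\to\CH(A,A^\vee[m])/\CH_{\cyc}(A,A^\vee[m])$, while $W_A$ is its kernel. We record two more properties of the construction.

\begin{lem}\label{lem:lift}
Let $\cO$ be a multiplicative cyclic operad, and $I:\cO\to\cP$ a morphism of operads preserving $\mu$ and $\varepsilon$. If $\theta I$ commutes with $\tau$, then $I=p\hat I$ for a morphism $\hat I:\cO\to\cS$ of multiplicative cyclic operads.
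\end{lem}
\begin{proof}
For $x\in\cO(S)$, let $\hat I(x)_r$ be the image under $I$ of $x$ with $r$ regarded as the output. By the definition of gluing in $\cR$, this is a morphism $\cO\to\cR$. The hypothesis says that $\theta_r(\hat I(x)_r)$ does not depend on $r$.
\end{proof}

\begin{lem}\label{lem:homologous}
If $\omega'=\omega+\partial\nu$ for a pairing $\nu$ of degree $1$, then $\cE(\cP,\cF,\omega)\cong\cE(\cP,\cF,\omega')$ as multiplicative cyclic operads. The isomorphism lifts to $\cE'$, over the identity of $\cF$.
\end{lem}
\begin{proof}
We have $\partial D_\nu+D_\nu\partial=D_{\omega'}-D_\omega$. So the bijection $x+\varsigma\eta\mapsto x+\varsigma(\eta+D_\nu x)$ intertwines the differentials. It preserves gluing and the $\mu_S$ by Lemma \ref{lem:derivation} for $\nu$. The same formula with $\hat D_\nu$ gives the lift.
\end{proof}

\section{Weakly cyclic cochains and Hodge decompositions}\label{section:weak}

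In this section $A$ is as in Example \ref{exmp:algebra}, and $\theta:A\to A^\vee[m]$ is a quasi-isomorphism. The following notion is studied in \cite{CL,FKLS,Hajek}.

\begin{defn}\label{defn:hodge}
$A$ is of \emph{Hodge type} if there is a graded decomposition $A=\cH\oplus\partial A\oplus C$ with $\Ker\partial=\cH\oplus\partial A$ and $\langle C,\cH\oplus C\rangle=0$.
\end{defn}

Write $W_A(k)$ and $\cF_A^{\cyc}(k)$ for the arity $k$ factors of $W_A$ and $\CH_{\cyc}(A,A^\vee[m])$, with the differential $\partial$.

\begin{thm}\label{thm:hodge}
The following are equivalent.
\begin{enumerate}
\item $A$ is of Hodge type.
\item $\theta p:\cS_A(k)\to\cF_A(k)$ is a quasi-isomorphism for every $k$.
\item $\Theta:W_A(k)\to\cF_A^{\cyc}(k)$ is a quasi-isomorphism for every $k$.
\item $\Theta:W_A(2)\to\cF_A^{\cyc}(2)$ is injective on homology.
\end{enumerate}
If they hold, then $\Theta:W_A\to\CH_{\cyc}(A,A^\vee[m])$ is a quasi-isomorphism.
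\end{thm}

Let $\cH$ be a graded complement of $\partial A$ in $\Ker\partial$. By hypothesis $\cH\to\cH^\vee[m]$ is bijective. So $A=\cH\oplus\cH^\perp$, and $\cH^\perp$ is an acyclic subcomplex containing $\partial A$. Let $\pi$ be the orthogonal projection onto $\cH$. The dg algebra $\cS_A(1)$ consists of the pairs $(f,g)$ of operators with
\[\langle fa,a'\rangle=(-1)^{|f||a|}\langle a,ga'\rangle.\]
We regard a self-adjoint operator $f$ as the element $(f,f)$. Thus $\pi$ and $e:=1-\pi$ are idempotent cycles in $\cS_A(1)$.

\begin{lem}\label{lem:homotopy}
$\cH$ is part of a decomposition as in Definition \ref{defn:hodge} if and only if $e$ is a boundary in $\cS_A(1)$.
\end{lem}
\begin{proof}
Given a decomposition, let $h$ be zero on $\cH\oplus C$, and the inverse of $\partial:C\to\partial A$ on $\partial A$. Then $\partial h+h\partial=e$. Both $\langle ha,a'\rangle$ and $\langle a,ha'\rangle$ vanish if $a$ or $a'$ lies in $\cH\oplus C$. For $a=\partial c$ and $a'=\partial c'$ with $c,c'\in C$, the Leibniz rule gives $\langle c,\partial c'\rangle=(-1)^{|a|}\langle\partial c,c'\rangle$. So $h$ is self-adjoint.

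Conversely, suppose $e=\partial(f,g)$. Then $h=\frac12e(f+g)e$ is a self-adjoint contraction of $\cH^\perp$. On $\cH^\perp$ the operators $\partial h$ and $h\partial$ are complementary projections. So $C:=h\partial(\cH^\perp)$ is a complement of $\partial A$ in $\cH^\perp$. Moreover $\partial$ commutes with $h^2$, and therefore
\[\langle h\partial a,h\partial a'\rangle=\pm\langle a,\partial h^2\partial a'\rangle=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hodge}]
(1)$\Rightarrow$(2). The dg algebra $\cS_A(1)$ acts at each leg of $\cS_A(k)$ and of $\cF_A(k)$, compatibly with $\theta p$. By Lemma \ref{lem:homotopy}, the action of $\pi$ at a leg is homotopic to the identity. Applying $\pi$ at all legs therefore retracts both complexes, by homotopy equivalences, onto subcomplexes. For $\cF_A(k)$ the subcomplex consists of the multilinear forms on $\cH$. For $\cS_A(k)$ it consists of the $(k+1)$-tuples of maps $\cH^{\ot k}\to\cH$ that represent a common form. These are isomorphic under $\theta p$, since $\cH\cong\cH^\vee[m]$.

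(2)$\Rightarrow$(3)$\Rightarrow$(4). Taking invariants of a finite group is exact, so this follows from Proposition \ref{prop:E}(1).

(4)$\Rightarrow$(1). Choose any $\cH$. Let $\mu'\in\cS_A(2)$ be obtained from $\mu$ by applying $\pi$ at leg $1$ and $e$ at legs $0$ and $2$. In arity $2$ we have $\lambda=\tau$, so $c:=(1+\tau+\tau^2)\mu'$ is a cycle of $\cS_A^{\cyc}(2)\cong W_A(2)$. The associated trilinear form vanishes on $\cH^{\ot3}$. Hence it is a boundary in $\cF_A(2)$, and by averaging also in $\cF_A^{\cyc}(2)$. By (4), $c$ is a boundary.

Apply $e,\pi,e$ at legs $0,1,2$ of $c$. This kills $\tau\mu'$ and $\tau^2\mu'$, so $\mu'$ is a boundary. Then so is $\mu'\circ_1\varepsilon$. Since $\pi(1_A)$ is homologous to $1_A$ in $\cS_A(0)=A$, the cycle $\mu'\circ_1\varepsilon$ is homologous to $e(\mu\circ_1\varepsilon)e=e$. Now apply Lemma \ref{lem:homotopy}.

The last assertion follows from (3) and Lemma \ref{lem:product}.
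\end{proof}

\begin{cor}[{\cite[Conjecture 7.9]{Wang}}]\label{cor:conjecture}
For every closed oriented smooth manifold $M$, the algebra $\Omega(M)$ satisfies the conditions of Theorem \ref{thm:hodge}. In particular
\[\Theta:W_{\Omega(M)}\to\CH_{\cyc}(\Omega(M),\Omega(M)^\vee[-d])\]
is a quasi-isomorphism.
\end{cor}
\begin{proof}
Choose a Riemannian metric. Let $\cH$ be the harmonic forms and $C$ the coexact forms. The Hodge star takes $\cH\oplus C$ to closed forms, and these are $L^2$-orthogonal to $C$. Hence $\int_Mc\wedge a=0$ for $c\in C$ and $a\in\cH\oplus C$.
\end{proof}

For general $A$, even the map of total complexes can fail to be a quasi-isomorphism.

\begin{exmp}\label{exmp:counter}
Let $A$ have basis $1,a_1,a_2,\partial a_1,\partial a_2,w$ in cohomological degrees $0,2,2,3,3,4$. Put $a_1a_2=a_2a_1=w$, and let all other products of basis elements of positive degree vanish. Let $\langle a,a'\rangle$ be the coefficient of $w$ in $aa'$. The subalgebra $\cH=\R1\oplus\R w\cong H^*(S^4)$ is quasi-isomorphic to $A$, and $\theta$ is a quasi-isomorphism.

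Let $X$ act by $1$ on $a_1,\partial a_1$, by $-1$ on $a_2,\partial a_2$, and by $0$ on $\cH$. It is a derivation commuting with $\partial$, and $\langle Xa,a'\rangle+\langle a,Xa'\rangle=0$. So $X$ is a cocycle in $W_A$. The cyclic cocycle $\Theta X$ restricts to zero on $\cH$. Restriction of cyclic cochains to $\cH$ is a quasi-isomorphism by Lemma \ref{lem:product}. Hence $[\Theta X]=0$.

However, $[X]\neq0$ in $H(W_A)$. The radical of the form is the dg ideal $\partial A$, and the quotient is $Q=H^*(S^2\times S^2)$, with zero differential. If $f$ is weakly cyclic, the form $\Theta f$ vanishes when its last argument lies in the radical. By cyclicity it vanishes when any argument does. So $f$ descends to $Q$, and we obtain a chain map $W_A\to\CH(Q,Q)$. It sends $X$ to a nonzero derivation of the commutative algebra $Q$, and such a derivation is not a coboundary.
\end{exmp}

\begin{rem}
The equivalences in Theorem \ref{thm:hodge} concern the map in each arity. We do not know whether the map of total complexes can be a quasi-isomorphism for some $A$ that is not of Hodge type.
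\end{rem}

\section{Chain level structures in string topology}\label{section:string}

Irie's multiplicative cyclic operad is $\cO_M(k)_*=C^{\mathrm{dR}}_{*+d}(\mathscr{L}^M_{k+1,\mathrm{reg}})$; see \cite{Irie} and \cite[Example 7.3]{Wang}. It is spanned by triples $(U,\varphi,\gamma)$, modulo integration along fibers of submersions. Here $U$ is an oriented manifold, $\gamma$ is a compactly supported form on $U$, and $\varphi$ is a smooth family of Moore loops with $k+1$ marked points, parametrized by $U$, whose evaluation maps $\varphi_0,\dots,\varphi_k:U\to M$ are submersions. Composition is by fiber product and concatenation. We use two known results.
\begin{enumerate}
\item[(A)] (\cite[Theorem 3.1]{Irie}, \cite[Proposition 4.8, Theorem 7.6]{Wang}.) The BV algebra $H_*|\cO_M|$ is the Chas--Sullivan algebra $H_{*+d}(\cL M)$. Compatibly with the tautological and Gysin--Connes sequences,
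\[H^+_*(\cO_M)\cong H^{S^1}_{*+d-1}(\cL M),\qquad H^-_*(\cO_M)\cong G^{S^1}_{*+d}(\cL M),\]
and $H^\infty_*(\cO_M)$ is the periodic equivariant homology $\widehat H^{S^1}_{*+d}(\cL M)$.
\item[(B)] (\cite[Lemma 8.5]{Irie}, \cite[Lemma 7.4]{Wang}.) The iterated integral
\begin{equation}\label{eqn:I}
I(U,\varphi,\gamma)(a_1,\dots,a_k)=\pm(\varphi_0)_!(\gamma\wedge\varphi_1^*a_1\wedge\dots\wedge\varphi_k^*a_k),
\end{equation}
with sign $(-1)^{(\dim U-d)(|a_1|+\dots+|a_k|)}$, is a morphism of operads $\cO_M\to\End_{\Omega(M)}$ preserving $\mu$ and $\varepsilon$. The map $\theta I$ is cocyclic, and it induces arrows 1 and 4 of \eqref{eqn:square}.
\end{enumerate}

\begin{thm}\label{thm:square}
The map $I$ lifts to a morphism $\hat I:\cO_M\to\cS_{\Omega(M)}$ of multiplicative cyclic operads. It induces a strictly commutative diagram \eqref{eqn:chain square} of $\MM$-algebras with these properties.
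\begin{enumerate}
\item The middle row is Wang's morphism $I:\cO_M^{\cyc}\to W_{\Omega(M)}$.
\item The homology of the upper square is \eqref{eqn:square}, as a square of gravity algebras. The bottom row computes the periodic theories.
\item If $M$ is simply connected, the horizontal arrows are quasi-isomorphisms.
\end{enumerate}
\end{thm}
\begin{proof}
The lift exists by (B) and Lemma \ref{lem:lift}. The diagram commutes by the functoriality in Theorem \ref{thm:three}. Wang's action on $W_{\Omega(M)}$ is given by Ward's formulas in $\End_{\Omega(M)}$, so (1) is Proposition \ref{prop:E}(1).

Theorem \ref{thm:three} and (A) identify the homology of the left column, with its brackets. By Corollary \ref{cor:conjecture} and Proposition \ref{prop:E}(2), the inclusion $\cS_{\Omega(M)}\to\cE_{\Omega(M)}$ is a weak equivalence. So Corollary \ref{cor:unconditional} identifies the homology of the right column, with its brackets, by means of $\theta p$. The horizontal maps are then induced by $\theta p\hat I=\theta I$. This proves (2).

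If $M$ is simply connected, $\theta I$ is a weak equivalence by Chen's theorem (\cite{Chen}; see \cite[Remark 7.8]{Wang}). Then so is $\hat I$, which gives (3).
\end{proof}

By Proposition \ref{prop:known}(1), $\hat I$ also makes iterated integration a morphism of algebras over chains on the framed little disks. The comparison in \cite{Irie} is for the unframed little disks.

\section{Arbitrary fundamental groups and homotopy invariance}\label{section:invariance}

\subsection{Twisted multilinear maps}
Fix a countable group $\Gamma$. A \emph{$\Gamma$-complex} is a bounded complex of Fr\'echet spaces with an action of $\Gamma$. Differentials, morphisms, homotopies and products are required to be continuous and equivariant, and multilinear maps are required to be continuous.

A \emph{decorated} multilinear map on a leg set is a multilinear map together with a label in $\Gamma$ on each gap. We consider forms, for which all legs are inputs, and maps with one output leg. An element $h\in\Gamma$ acts at a leg $s$ as follows. It multiplies the label of $s^-$ on the right by $h^{-1}$, and the label of $s^+$ on the left by $h$. It also precomposes the map with $h^{-1}$ in the variable $s$ if $s$ is an input, and postcomposes it with $h$ if $s$ is the output. Actions at different legs commute.

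For a $\Gamma$-complex $V$, let $\cF^\Gamma_V(S)$ be the complex of finite sums of decorated forms $V^S\to\R[-d]$, modulo the actions at all legs.

Now take leg $0$ as the output. Modulo the actions at the inputs, a decorated map $V^k\to V'$ has a unique representative with labels $(1,\dots,1,g)$. Let $\cP^\Gamma_{V,V'}(k)$ consist of the formal sums, over $g\in\Gamma$, of such representatives $x_g$ that satisfy two conditions.
\begin{itemize}
\item \emph{Invariance at the output:} $x_{hgh^{-1}}(ha_1,\dots,ha_k)=hx_g(a_1,\dots,a_k)$.
\item \emph{Local finiteness:} each continuous seminorm on $V'$ vanishes on the values of all but finitely many $x_g$.
\end{itemize}
These constructions are functorial in $V$ and $V'$. They preserve homotopy equivalences, since a homotopy can be applied one variable at a time. Put $\cP^\Gamma_V:=\cP^\Gamma_{V,V}$.

To insert one decorated map in an input of another, compose the maps and multiply, in cyclic order, the labels of the gaps that merge. This is associative. It is unchanged when the same $h$ acts at both glued legs. So the insertion of an element of $\cP^\Gamma_V$, which is invariant at its output, is well defined modulo the action at the input. Explicitly, for $x\in\cP^\Gamma_V(k)$ and $y\in\cP^\Gamma_V(l)$,
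\begin{multline}\label{eqn:twisted composition}
(x\circ_iy)_c(a_1,\dots,a_{k+l-1})\\
=\sum_{hg=c}\pm x_g\big(a_1,\dots,a_{i-1},y_h(a_i,\dots,a_{i+l-1}),h^{-1}a_{i+l},\dots,h^{-1}a_{k+l-1}\big).
\end{multline}
A given seminorm sees only finitely many $g$. By continuity of these $x_g$, it then sees only finitely many $h$. Thus the sums converge and the result is locally finite. For the same reason, insertion in a form produces a finite sum.

Hence $\cP^\Gamma_V$ is a dg operad and $\cF^\Gamma_V$ is a cyclic module over it. If $V=A$ is an algebra, its product and unit, with trivial labels, give $\mu$ and $\varepsilon$. For a closed pairing $\omega$ of degree $0$ we write
\[\cE^\Gamma(A,\omega):=\cE(\cP^\Gamma_A,\cF^\Gamma_A,\omega).\]
The next lemma uses the endomorphism operad of a morphism, as in \cite{BM}.

\begin{lem}\label{lem:surjection}
Let $f:A\to A'$ be a morphism of algebras in $\Gamma$-complexes. Suppose that, as a morphism of $\Gamma$-complexes, $f$ is a split surjection and a homotopy equivalence. For any closed pairing $\omega'$ of degree $0$ on $A'$, the operads $\cE^\Gamma(A,f^*\omega')$ and $\cE^\Gamma(A',\omega')$ are joined by a zig-zag of aritywise quasi-isomorphisms. The same holds for the operads $\cE_A$ of Section \ref{section:paired} and any surjective quasi-isomorphism of dg algebras.
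\end{lem}
\begin{proof}
Consider the operad with multiplication and unit
\[\cP_f:=\{(x,x')\in\cP^\Gamma_A\times\cP^\Gamma_{A'}\mid f\circ x=x'\circ(f,\dots,f)\}.\]
It is the fiber product of the surjective quasi-isomorphism $\cP^\Gamma_A\to\cP^\Gamma_{A,A'}$ and the quasi-isomorphism $\cP^\Gamma_{A'}\to\cP^\Gamma_{A,A'}$. So both of its projections are quasi-isomorphisms. Let $\cP_f$ act on $\cF^\Gamma_{A'}$ through $x'$. Then $f^*(\phi\circ_sx')=f^*\phi\circ_sx$. We get morphisms of paired operads
\[(\cP^\Gamma_A,\cF^\Gamma_A,f^*\omega')\leftarrow(\cP_f,\cF^\Gamma_{A'},\omega')\to(\cP^\Gamma_{A'},\cF^\Gamma_{A'},\omega').\]
They are aritywise quasi-isomorphisms on $\cP$ and $\cF$, hence on $\cR$, $\cN$ and $\cE$. Without group or topology, a surjective quasi-isomorphism of complexes is automatically a split homotopy equivalence, and the same proof applies.
\end{proof}

\subsection{Forms on the universal cover}
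Let $N$ be a connected manifold, possibly noncompact. Let $\tilde N$ be its universal cover, with deck group $\Gamma$ acting on $\Omega(\tilde N)$ by $ha=(h^{-1})^*a$.

Let $X_k(N)$ be the manifold of cyclically ordered $(k+1)$-tuples of points of $N$, with a homotopy class of paths from each point to the next. Repeating and forgetting points makes $X_\bullet(N)$ a cocyclic manifold. We have
\[X_k(N)=(\tilde N^{k+1}\times\Gamma^{k+1})/\Gamma^{k+1},\]
where points $q_j$ and labels $g_j$ represent the paths from $q_j$ to $g_jq_{j+1}$, and $\Gamma^{k+1}$ acts at the legs.

Write $C_*^{\mathrm{cur}}$ for compactly supported currents. By the Schwartz kernel theorem, continuous multilinear forms on $\Omega(\tilde N)$ are compactly supported currents on powers of $\tilde N$. By a partition of unity, compactly supported currents on a quotient by a free proper action are the coinvariants of those upstairs. Hence, as cocyclic complexes,
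\begin{equation}\label{eqn:currents}
\cF^\Gamma_{\Omega(\tilde N)}(k)_*\cong C^{\mathrm{cur}}_{*+d}(X_k(N)).
\end{equation}

For $c\in C^{\mathrm{cur}}_*(N)$, choose a lift $\tilde c\in C^{\mathrm{cur}}_*(\tilde N)$. Let $\omega_c$ be the class of the form $(a,a')\mapsto\tilde c(a\wedge a')$ with trivial labels. It is a pairing, it does not depend on the lift, and $c\mapsto\omega_c$ is a chain map.

From now on $M$ is connected, closed and oriented. As a lift of its fundamental current we take $\int_{\tilde M}\chi\cdot(-)$, where $\chi$ is a compactly supported function with $\sum_hh\chi=1$. Abbreviate $\cP^\Gamma_M=\cP^\Gamma_{\Omega(\tilde M)}$ and $\cF^\Gamma_M=\cF^\Gamma_{\Omega(\tilde M)}$.

\begin{thm}\label{thm:twisted}
Iterated integrals on $\tilde M$ define a weak equivalence of multiplicative cyclic operads $\cO_M\to\cE^\Gamma(\Omega(\tilde M),\omega_{[M]})$.
\end{thm}

The proof uses three lemmas.

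\begin{lem}\label{lem:duality}
The paired operad $(\cP^\Gamma_M,\cF^\Gamma_M,\omega_{[M]})$ is nondegenerate.
\end{lem}
\begin{proof}
Choose a metric on $M$. Let $T\subset M\times M$ consist of the pairs at distance less than a fixed number below the injectivity radius. Take a Thom form of the diagonal with compact support in $T$. Lift it to the corresponding neighborhood $\tilde T$ of the diagonal in $\tilde M\times\tilde M$, and extend by zero. The result $\kappa$ is closed and invariant under the diagonal action, and its support is proper over each factor.

With $p_1,p_2$ the projections, and with Koszul signs, the formulas
\[\rho_1a=(p_1)_!(\kappa\wedge p_2^*a),\qquad\rho_2a=(p_2)_!(\kappa\wedge p_1^*a)\]
define endomorphisms of the $\Gamma$-complex $\Omega(\tilde M)$. On $\tilde T$, short geodesics give an equivariant homotopy between $p_1$ and $p_2$. Also $(p_i)_!\kappa=\pm1$. By the projection formula, each $\rho_i$ is homotopic to $\pm\mathrm{id}$.

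Let $\phi$ be a decorated form. Contract its leg $0$ with the second factor of $\kappa$. This gives a decorated map $\Omega(\tilde M)^k\to\Omega(\tilde M)$ whose values are supported in a fixed compact set. The sum of its translates under the action at the output is therefore locally finite, and defines $\Psi\phi\in\cP^\Gamma_M(k)$. Since $\kappa$ is invariant and closed, $\Psi:\cF^\Gamma_M(k)\to\cP^\Gamma_M(k)$ is a well-defined chain map.

In $\theta\Psi\phi$, the action at leg $0$ lets us move each translation onto $\chi$. In $\Psi\theta x$, the invariance of $x$ lets us do the same. Since $\sum_hh\chi=1$, we obtain
\[\theta\Psi\phi=\pm\phi\circ_0\rho_2,\qquad\Psi\theta x=\pm\rho_1\circ x.\]
Both composites are isomorphisms on homology, and hence so is $\theta$.
\end{proof}

Let $(U,\varphi,\gamma)\in\cO_M(k)$, and let $\tilde U$ be the pullback of $\tilde M$ along $\varphi_0$. A point of $\tilde U$ determines a lift of its loop to a path in $\tilde M$. Evaluating this path at the marked points gives maps $\tilde\varphi_j:\tilde U\to\tilde M$. Let $\tilde U_g$ be the open and closed subset on which the path ends at $g\tilde\varphi_0$. With the sign of \eqref{eqn:I}, and with $\gamma$ pulled back to $\tilde U$, put
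\[\tilde I(U,\varphi,\gamma)_g(a_1,\dots,a_k):=\pm(\tilde\varphi_0|_{\tilde U_g})_!(\gamma\wedge\tilde\varphi_1^*a_1\wedge\dots\wedge\tilde\varphi_k^*a_k).\]

A marked loop determines a point of $X_k(M)$. We denote this cocyclic map by $\ev$. For a manifold $X$, let $\mathrm{int}:C^{\mathrm{dR}}_{*+d}(X)\to C^{\mathrm{cur}}_{*+d}(X)$ be the chain map sending $(U,\varphi,\gamma)$ to the current $a\mapsto\pm\int_U\varphi^*a\wedge\gamma$. Here the sign depends only on $d$ and the degree.

\begin{lem}\label{lem:twisted I}
$\tilde I:\cO_M\to\cP^\Gamma_M$ is a morphism of operads preserving $\mu$ and $\varepsilon$. Under \eqref{eqn:currents} we have $\theta\tilde I=\mathrm{int}\circ\ev_*$. In particular $\theta\tilde I$ is cocyclic.
\end{lem}
\begin{proof}
The map $\tilde\varphi_0$ is proper on the support of $\gamma$. This gives continuity and local finiteness. Invariance follows from $h\tilde U_g=\tilde U_{hgh^{-1}}$. By the theorems of Fubini and Stokes, $\tilde I$ is well defined and is a chain map. Constant loops have $g=1$, so $\tilde I$ preserves the identity, $\mu$ and $\varepsilon$.

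Insert a family $U'$ at the $i$-th marked point of $U$. The covering of the fiber product is the disjoint union of the manifolds $\tilde U_g\times_{\tilde M}\tilde U'_h$. On such a piece, the part of the first lifted loop that follows the insertion is translated by $h$. So the whole lift ends at $hg\tilde\varphi_0$, and a later marked point contributes $(h\tilde\varphi_j)^*a=\tilde\varphi_j^*(h^{-1}a)$. Base change and the projection formula turn the fiber integral over this piece into the $(g,h)$ term of \eqref{eqn:twisted composition}. Locally this is the computation of \cite[Lemma 8.5]{Irie}, with the same signs.

Finally, $\theta\tilde I(U,\varphi,\gamma)$ is integration over $\tilde U$ against $(\chi\circ\tilde\varphi_0)\gamma$. Since $\sum_hh\chi=1$, its image on $X_k(M)$ is integration over $U$ against $\gamma$.
\end{proof}

The next lemma is a version for currents of the fundamental groupoid model of the free loop space in \cite{Thesis}. We include a proof. It uses the cosimplicial form of the Eilenberg--Moore theorem \cite[Section 4]{Bousfield}, which we recall. Let $Y$ be simply connected, and let $\Pi$ be the space of paths from $q$ to $q'$ in $Y$. Let $Y^\bullet$ be the cosimplicial space $k\mapsto Y^k$ whose outer cofaces insert $q$ and $q'$. Then evaluation $\Pi\times\Delta^\bullet\to Y^\bullet$ induces a weak equivalence on singular chains.

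\begin{lem}\label{lem:chen}
$\theta\tilde I:\cO_M\to\cF^\Gamma_M$ is a weak equivalence.
\end{lem}
\begin{proof}
We suppress the shift by $d$, and write $X_\bullet=X_\bullet(M)$.

\emph{Reduction to singular chains.} By \cite[Lemma 4.7]{Wang}, $\cO_M$ is joined to $C^{\mathrm{dR}}_*(\cL M\times\Delta^\bullet)$ by aritywise quasi-isomorphisms. They are induced by maps of spaces of marked loops, which commute with $\ev$. Smooth singular chains give a commutative diagram
\[\begin{tikzcd}[column sep=small]
S_*(\cL M\times\Delta^\bullet)\arrow[d] & C^{\mathrm{sm}}_*(\cL M\times\Delta^\bullet)\arrow[l]\arrow[r]\arrow[d] & C^{\mathrm{dR}}_*(\cL M\times\Delta^\bullet)\arrow[d,"\mathrm{int}\circ\ev_*"]\\
S_*(X_\bullet) & C^{\mathrm{sm}}_*(X_\bullet)\arrow[l]\arrow[r] & C^{\mathrm{cur}}_*(X_\bullet).
\end{tikzcd}\]
The upper arrows are aritywise quasi-isomorphisms by \cite[Section 6]{Irie}; see \cite[Proposition 4.5, Example 4.6]{Wang}. So are the lower arrows, by the usual Mayer--Vietoris proof of de Rham's theorem: they are natural for manifolds and are quasi-isomorphisms for a point. It remains to treat the left vertical arrow. There we may replace smooth loops by continuous ones.

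\emph{Reduction to a fiber.} Through the marked point $0$, both cosimplicial spaces are fibrations over $M$ in each arity, and all cosimplicial maps lie over $M$. The functor $|-|$ is exact. By Lemma \ref{lem:product}, the total complexes of the parts lying over open subsets of $M$ satisfy Mayer--Vietoris. Induction over a finite good cover reduces the claim to a contractible open set, and then to the fiber over one point. If $q\in\tilde M$ lifts this point, the map of fibers is
\[\coprod_{g\in\Gamma}\Pi_g\times\Delta^\bullet\to\coprod_{g\in\Gamma}\tilde M^\bullet_g.\]
Here $\Pi_g$ is the space of paths from $q$ to $gq$, and $\tilde M_g^\bullet$ is the corresponding cosimplicial space. For each $g$ this is a weak equivalence on chains, by the Eilenberg--Moore theorem.

\emph{The sum over $g$.} Let $C$ be a cosimplicial complex whose normalization satisfies
\begin{equation}\label{eqn:connectivity}
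H_j(C^{\mathrm{nm}}(k))=0\qquad\text{for }j<2k.
\end{equation}
Normalization does not change $H_*|C|$ \cite[Lemma 2.5]{Irie}. By Lemma \ref{lem:product}, the part of $|C^{\mathrm{nm}}|$ of arity at least $n$ has no homology in degrees below $n$. So, in these degrees, $H_*|C|$ is computed by finitely many arities. Hence $H_*|-|$ commutes with direct sums of complexes satisfying \eqref{eqn:connectivity}.

For $\Pi_g\times\Delta^\bullet$, the normalized homology vanishes in positive arity. For $\tilde M_g^\bullet$, it is the $k$-th tensor power of the reduced homology of $\tilde M$, which lies in degrees at least $2k$. So both satisfy \eqref{eqn:connectivity}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
Lemmas \ref{lem:twisted I} and \ref{lem:lift} give a morphism $\cO_M\to\cS\subset\cE^\Gamma(\Omega(\tilde M),\omega_{[M]})$. By Lemma \ref{lem:duality} and Proposition \ref{prop:E}(2), it is a weak equivalence if $\theta\tilde I$ is one. This is Lemma \ref{lem:chen}.
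\end{proof}

\subsection{Homotopy invariance}

\begin{thm}\label{thm:invariance}
Let $f:M\to M'$ be an orientation preserving homotopy equivalence of connected closed oriented smooth manifolds. Then $\cO_M$ and $\cO_{M'}$ are joined by a zig-zag of weak equivalences of multiplicative cyclic operads, inducing $(\cL f)_*$ on loop homology. Consequently the diagrams of $\MM$-algebras $\cO^+\to\cO^-\to\cO^\infty$ for $M$ and $M'$ are joined by a zig-zag of quasi-isomorphisms. So are Irie's algebras over chains on the framed little disks.
\end{thm}
\begin{proof}
We may take $f$ smooth. Choose an embedding $j:M\to\R^n$, and put $N=M'\times\R^n$ and $\Gamma=\pi_1(N)$. The closed embeddings
\[i=(f,j):M\to N,\qquad i'=(\mathrm{id},0):M'\to N\]
are homotopy equivalences, so their images are smooth strong deformation retracts of $N$. Their preimages in $\tilde N$ are the universal covers $\tilde M$ and $\tilde M'$, and the deformation retractions lift equivariantly. Hence the restriction maps
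\[\Omega(\tilde M)\leftarrow\Omega(\tilde N)\to\Omega(\tilde M')\]
satisfy the hypothesis of Lemma \ref{lem:surjection}. They pull the pairings $\omega_{[M]}$ and $\omega_{[M']}$ back to $\omega_{i_*[M]}$ and $\omega_{i'_*[M']}$.

Since $f$ has degree one, $i'_*[M']-i_*[M]$ is the boundary of a compactly supported current $c$. So Lemma \ref{lem:homologous} applies with $\nu=\omega_c$. Together with Theorem \ref{thm:twisted}, this gives
\begin{align*}
\cO_M&\simeq\cE^\Gamma(\Omega(\tilde M),\omega_{[M]})\simeq\cE^\Gamma(\Omega(\tilde N),\omega_{i_*[M]})\\
&\cong\cE^\Gamma(\Omega(\tilde N),\omega_{i'_*[M']})\simeq\cE^\Gamma(\Omega(\tilde M'),\omega_{[M']})\simeq\cO_{M'}.
\end{align*}

All the paired operads involved are nondegenerate, by Lemma \ref{lem:duality} and the proof of Lemma \ref{lem:surjection}. By Proposition \ref{prop:E}(2) we may therefore follow the zig-zag on $H_*|\cF|$. There it consists of the push-forwards of currents along $i$ and $i'$, and of identity maps. Since $\ev$ is natural and $i$ is homotopic to $i'f$, the composite is $(\cL f)_*$.

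The last two assertions follow from Theorem \ref{thm:three} and Proposition \ref{prop:known}(1).
\end{proof}

A \emph{Poincar\'e duality model} of $M$ is a finite-dimensional commutative dg algebra $P$, in nonnegative cohomological degrees, with a closed trace whose pairing is nondegenerate. It is required to be joined to $\Omega(M)$ by quasi-isomorphisms of commutative dg algebras that match the trace with $\int_M$ on cohomology. Every simply connected $M$ has one \cite{LS}. The operad $\End_P$ is then a multiplicative cyclic operad.

\begin{cor}\label{cor:PD}
Let $M$ be simply connected, with Poincar\'e duality model $P$. Then $\cO_M$ and $\End_P$ are joined by a zig-zag of weak equivalences of multiplicative cyclic operads. In particular, Wang's algebra $\cO_M^{\cyc}$ is quasi-isomorphic, as an $\MM$-algebra, to Ward's algebra of cyclic cochains of $P$.
\end{cor}
\begin{proof}
The map $\cO_M\to\cE_{\Omega(M)}$ is a weak equivalence, by the proof of Theorem \ref{thm:square}. So is $\End_P\cong\cS_P\to\cE_P$, by Proposition \ref{prop:E}(2).

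A Sullivan model $\Lambda$ of $M$ has quasi-isomorphisms to $\Omega(M)$ and $P$ for which the two pulled back traces agree on cohomology. After tensoring $\Lambda$ with a contractible free algebra, we may assume that both maps are surjective. The two traces differ by $\partial\sigma$ for a linear functional $\sigma$ on $\Lambda$. Since $\Lambda$ is commutative, $\nu(a,a')=\sigma(aa')$ is a pairing. Lemmas \ref{lem:surjection} and \ref{lem:homologous} now join $\cE_{\Omega(M)}$ to $\cE_P$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM}
C.~Berger and I.~Moerdijk, Axiomatic homotopy theory for operads. \emph{Comment. Math. Helv.} \textbf{78} (2003), 805--831

\bibitem{Bousfield}
A.~K. Bousfield, On the homology spectral sequence of a cosimplicial space. \emph{Amer. J. Math.} \textbf{109} (1987), 361--394

\bibitem{BR}
C.~Brav and N.~Rozenblyum, The cyclic Deligne conjecture and Calabi--Yau structures. arXiv:2305.10323, 2023

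\bibitem{CS}
M.~Chas and D.~Sullivan, String topology. arXiv:math/9911159, 1999

\bibitem{CS2}
M.~Chas and D.~Sullivan, Closed string operators in topology leading to Lie bialgebras and higher string algebra. In \emph{The legacy of Niels Henrik Abel}, 771--784, Springer, Berlin, 2004

\bibitem{Chen}
K.~T. Chen, Iterated path integrals. \emph{Bull. Amer. Math. Soc.} \textbf{83} (1977), 831--879

\bibitem{CL}
J.~Chuang and A.~Lazarev, Abstract Hodge decomposition and minimal models for cyclic algebras. arXiv:0810.2393, 2008

\bibitem{CKS}
R.~L. Cohen, J.~R. Klein and D.~Sullivan, The homotopy invariance of the string topology loop product and string bracket. \emph{J. Topol.} \textbf{1} (2008), 391--408

\bibitem{DH}
G.~C. Drummond-Cole and P.~Hackney, Dwyer--Kan homotopy theory for cyclic operads. \emph{Proc. Edinb. Math. Soc.} \textbf{64} (2021), 29--58

\bibitem{FT}
Y.~F\'elix and J.-C.~Thomas, Rational BV-algebra in string topology. \emph{Bull. Soc. Math. France} \textbf{136} (2008), 311--327

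\bibitem{FKLS}
D.~Fiorenza, K.~Kawai, H.~V. L\^e and L.~Schwachh\"ofer, Almost formality of manifolds of low dimension. arXiv:1902.08406, 2019

\bibitem{GM}
J.~P.~C. Greenlees and J.~P. May, Generalized Tate cohomology. \emph{Mem. Amer. Math. Soc.} \textbf{113} (1995), no.~543

\bibitem{Hajek}
P.~H\'ajek, Hodge decompositions and Poincar\'e duality models. arXiv:2004.07362, 2020

\bibitem{Irie}
K.~Irie, A chain level Batalin--Vilkovisky structure in string topology via de Rham chains. \emph{Int. Math. Res. Not.} (2018), no.~15, 4602--4674

\bibitem{LS}
P.~Lambrechts and D.~Stanley, Poincar\'e duality and commutative differential graded algebras. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{41} (2008); arXiv:math/0701309

\bibitem{Menichi}
L.~Menichi, Batalin--Vilkovisky algebra structures on Hochschild cohomology. \emph{Bull. Soc. Math. France} \textbf{137} (2009), 277--295

\bibitem{RW}
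M.~Rivera and Y.~Wang, Comparing dg category models for path spaces via $A_\infty$-functors. arXiv:2510.01080, 2025

\bibitem{Steinebrunner}
J.~Steinebrunner, 2-dimensional TFTs via modular $\infty$-operads. arXiv:2506.22104, 2025

\bibitem{Wang}
Y.~Wang, A cocyclic construction of $S^1$-equivariant homology and application to string topology. \emph{J. Noncommut. Geom.} \textbf{18} (2024), 953--993; arXiv:2203.04465

\bibitem{Thesis}
Y.~Wang, \emph{Loop spaces, cyclic homology, and the $A_\infty$ algebra of a Lagrangian submanifold}. Ph.D. thesis, Stony Brook University, 2023

\bibitem{Ward}
B.~C. Ward, Maurer--Cartan elements and cyclic operads. \emph{J. Noncommut. Geom.} \textbf{10} (2016), 1403--1464

\bibitem{Westerland}
C.~Westerland, Equivariant operads, string topology, and Tate cohomology. \emph{Math. Ann.} \textbf{340} (2008), 97--142

\bibitem{Willwacher}
T.~Willwacher, Cyclic operads through modules. arXiv:2403.18399, 2024

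\end{thebibliography}
\end{document}
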